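\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Quasipositive braids associated with graph divides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10; 20F36}
\keywords{Divide, graph divide, quasipositive link, closed braid,
slice Euler characteristic}

\begin{document}

\begin{abstract}
Kawamura associated links with generic immersions of graphs in a disk and
proved that they are quasipositive. By drawing the graph with horizontal and
vertical segments, we reduce this theorem to a single computation of crossing
signs, and obtain an explicit quasipositive braid word for each such link.
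\end{abstract}

\maketitle

\section{Introduction}\label{sect;intro}

In \cite{ac1,ac2}, A'Campo attached a link in the 3-sphere to every
\emph{divide}, a generic system of immersed arcs in a disk with ends on the
boundary. Gibson and Ishikawa \cite{gifree} allowed the arcs to end in the
interior, which gives \emph{free divides}, and Gibson \cite{gib} replaced arcs
by trees. In \cite{ka2}, Kawamura passed to arbitrary finite graphs with signed
vertices, and called their generic immersions \emph{graph divides}. The links
of plabic graphs \cite{fpst,gl} come from the same construction applied to
embedded graphs.

A braid on $n$ strings is \emph{quasipositive} if it can be written as a
product of conjugates of the standard generators
$\sigma_1,\dots,\sigma_{n-1}$, and its closure is then a \emph{quasipositive
link}. By Rudolph \cite{ru83} and Boileau and Orevkov \cite{bo}, these are
exactly the links in which algebraic curves meet the unit sphere of
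$\mathbb{C}^2$ transversally.

Kawamura proved quasipositivity for divides and free divides in \cite{ka1}, and
for all graph divides in \cite[Theorem 5.1]{ka2}. The latter proof makes the
graph uni-trivalent, cuts it into tangles of seven kinds, assigns a piece of an
immersed surface to each tangle and each choice of sign, and compares the
boundary of that surface with the diagram given by Hirasawa's algorithm
\cite{hira}. We know of no other proof covering all graph divides. For embedded
graphs one could start from the Lagrangian fillings of \cite{stwz} and argue as
in \cite{hs}, but that route rests on the pseudoholomorphic curves of \cite{bo}.

The proof in this paper has only one local model. We draw the graph with
horizontal and vertical segments. Each horizontal segment becomes a string of a
closed braid, and each vertical segment exchanges two strings. A string lying
between those two is crossed twice, and we check that the two crossings are
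never both negative. Quasipositivity follows at once. Vertices of all degrees
and of both signs are treated together, and neither a diagram algorithm nor a
spanning surface is needed.

Several ingredients have earlier sources. Obtaining the strings from parallel
pieces of the graph is Kawamura's idea \cite{ka2}. Pulling turning points out to
the boundary is a device of Couture and Perron \cite{cp} and Hirasawa
\cite{hira}; see also \cite{ch}. The description by twisted bands is familiar
from the conjugate surfaces of \cite{gk,stwz}. Our grids resemble Rudolph's
fences \cite{ru92}, the plabic fences of \cite{fpst}, and the grid plabic graphs
of \cite{cw}. The final algebraic step is a standard telescoping argument; for
Richardson braids, which represent the links of reduced plabic graphs \cite{gl},
compare \cite[Lemma 2.14]{mt}. None of these results is used in the proof.

We recall oriented divide links in Section \ref{sect;ori}, put graph divides in
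grid position in Section \ref{sect;graph}, and prove quasipositivity in Section
\ref{sect;qpos}. In Section \ref{sect;slice} we recover Kawamura's formula for
the slice Euler characteristic by counting factors.

\section{Oriented divide links and closed braids}\label{sect;ori}

In this section, we recall a construction of Gibson and Ishikawa \cite{giori}
and choose coordinates in which braids are easy to read.

Let $D$ be the unit disk in the plane with coordinates $x=(x_1,x_2)$, and write
$u=(u_1,u_2)$ for a tangent vector. The sphere $S^3=\{|x|^2+|u|^2=1\}$ is
oriented as the boundary of the unit ball $B^4\subset\mathbb{C}^2$, where
$z_j=x_j+\sqrt{-1}\,u_j$. An \emph{oriented divide} $Q$ is a generic immersion
of finitely many oriented circles in the interior of $D$. Its link is
\[
L_{ori}(Q)=\{(x,u)\in S^3 \mid x\in Q,\ u \text{ is positively tangent to $Q$
at } x\},
\]
with the orientation of $Q$. Call a regular homotopy of $Q$ \emph{safe} if two
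branches never pass through the same point in the same direction. The lifted
curves then stay embedded, so a safe homotopy does not change the link type.

We shall replace the ball by a box. Fix $M>0$ and put
\[
R=\{(x_1,u_1)\in[-1,1]\times[-1,1]\},\qquad
R'=\{(x_2,u_2)\in[-1,1]\times[-M,M]\}.
\]
For $x$ in the interior of $D$ and $u\ne0$, the ray
$\{(x,\lambda u)\mid\lambda>0\}$ meets the boundary of each convex body
$(1-t)B^4+t(R\times R')$, $0\le t\le1$, exactly once. Identifying these
boundaries with $S^3$ by radial projection, we get an isotopy from $L_{ori}(Q)$
to the link in $\partial(R\times R')$ given by
\begin{equation}\label{eq;box}
x\in Q,\qquad u \text{ positively tangent to } Q,\qquad
\max(|u_1|,|u_2|/M)=1 .
\end{equation}

A link in $\partial R\times R'$ that covers $\partial R$ and runs clockwise
around it is a closed braid. We parametrize its strings by their common
projection to $\partial R$, number their positions by increasing $x_2$, and
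draw the diagram by forgetting $u_2$. A dot denotes the derivative with respect
to the parameter, and $\Delta$ the difference between the values on two strings.

\begin{lemma}\label{lem;sign}
The sign of a transversal crossing of this diagram is the sign of
$\Delta\dot x_2\cdot\Delta u_2$.
\end{lemma}

\begin{proof}
The coordinates $(\bar z_1,\bar z_2)$ define the same orientation as
$(z_1,z_2)$, and $\bar z_1$ runs counterclockwise. Hence a crossing is positive
exactly when $\zeta=\Delta\bar z_2=\Delta x_2-\sqrt{-1}\,\Delta u_2$ turns
counterclockwise. At the crossing $\Delta x_2=0$, so
$\operatorname{Im}(\dot\zeta/\zeta)=\Delta\dot x_2/\Delta u_2$.
\end{proof}

\section{Graph divides and signed grids}\label{sect;graph}

In this section, we recall the link of a graph divide and give it a normal form.

Let $G$ be a disjoint union of a finite graph, possibly with loops and multiple
edges, and finitely many circles. A \emph{graph divide} $P$ is a generic
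immersion of $G$ in $D$. Its only singularities are transversal double points
away from the vertices, and only vertices of degree $1$ may lie on $\partial D$.
We write $\delta(P)$ for the number of double points. Let $\epsilon$ assign a
sign to each vertex in the interior of $D$. A vertex on $\partial D$ is pulled
slightly into the interior and given the sign $-$, and each circle receives one
vertex with the sign $-$.

Thicken $P$ to a thin immersed surface, with a disk for each vertex and a band
for each edge. To put a \emph{twist} on a band means to replace the two sides of
a short piece of it by the two diagonals of that piece, smoothed at the corners.
The \emph{doubling} $d(P;\epsilon)$ is the boundary of the surface, with one
twist at every band end attached to a vertex of sign $+$. It is oriented
counterclockwise along the disks of sign $+$ and clockwise elsewhere. Thus a
curve keeps to the left along an edge, and it takes the next edge on the left at
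a vertex of sign $-$ and the next edge on the right at a vertex of sign $+$. At
an endpoint it makes a hairpin or a loop, respectively. This is the doubling of
\cite[Section 3]{ka2}.

\begin{definition}
The \emph{link of the graph divide} $P$ with signs $\epsilon$ is
$L(P;\epsilon)=L_{ori}(d(P;\epsilon))$.
\end{definition}

\begin{definition}
A \emph{signed grid} $\Gamma$ in the interior of $D$ consists of horizontal
segments $H_1,\dots,H_n$, the \emph{rows}, with heights $h_1<\dots<h_n$ and
signs $\epsilon_k=\pm1$, and of finitely many vertical segments, the
\emph{rungs}, such that:
\begin{enumerate}
\item the two ends of each rung lie on rows of opposite signs;
\item the $x_1$-coordinates of the rungs differ from one another and from those
of the ends of the rows.
\end{enumerate}
A rung may cross other rows.
\end{definition}

A signed grid gives an oriented divide $Q(\Gamma)$ as follows; see Figure
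\ref{fig;grid}. Let $O_k$ be the boundary of the $\eta$-neighborhood of $H_k$,
oriented counterclockwise if $\epsilon_k=1$ and clockwise if $\epsilon_k=-1$. It
consists of two horizontal sides and two semicircles, and its heights fill the
interval $I_k=[h_k-\eta,h_k+\eta]$. The \emph{strip} of a rung at $x_1=c$ is
$\{|x_1-c|\le\eta\}$. We take $\eta>0$ so small that the $I_k$ are disjoint, and
that the strips miss one another and all the semicircles.

Suppose that a rung joins $H_i$ to $H_j$, with $i<j$. The top side of $O_i$ and
the bottom side of $O_j$ both point in the direction $(-\epsilon_i,0)$. Inside
the strip we replace them by a \emph{rising arc} from $O_i$ to $O_j$ and a
\emph{falling arc} from $O_j$ to $O_i$. These are smooth graphs over the
$x_1$-axis, with nonzero slopes in the interior of the strip, and we make them
cross each other at a height above $I_{j-1}$. Doing this for all rungs gives
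$Q(\Gamma)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.9cm,y=0.7cm]
\draw[very thick] (1.7,1)--(4.3,1) (0.7,2)--(2.5,2) (1.7,3)--(3.3,3)
  (2.7,4)--(3.3,4) (0.7,5)--(4.3,5);
\draw (1,2)--(1,5) (2,1)--(2,3) (3,3)--(3,4) (4,1)--(4,5);
\foreach \p in {(1,2),(1,5),(2,1),(2,3),(3,3),(3,4),(4,1),(4,5)}
  \fill \p circle (2pt);
\foreach \k/\s in {1/-,2/-,3/+,4/-,5/+}
  {\node at (0.1,\k) {$H_{\k}$}; \node at (4.8,\k) {$\s$};}
\end{tikzpicture}
\qquad\quad
\begin{tikzpicture}[scale=1.05]
\draw (2.6,0.2)--(4,0.2) arc (90:-90:0.2)--(0,-0.2) arc (270:90:0.2)--(1.4,0.2);
\draw (2.6,2.2)--(4,2.2) arc (-90:90:0.2)--(0,2.6) arc (90:270:0.2)--(1.4,2.2);
\draw (0.5,1.4)--(3.5,1.4) arc (90:-90:0.2)--(0.5,1.0) arc (270:90:0.2);
\draw (1.4,0.2) .. controls (1.65,0.2) and (1.6,2.2) .. (2.6,2.2);
\draw (1.4,2.2) .. controls (2.4,2.2) and (2.35,0.2) .. (2.6,0.2);
\draw[->] (0.5,0.2)--(0.8,0.2);   \draw[->] (0.5,2.2)--(0.8,2.2);
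\draw[->] (2.2,-0.2)--(1.9,-0.2); \draw[->] (2.2,2.6)--(1.9,2.6);
\node at (4.6,0) {$O_i$}; \node at (4.6,1.2) {$O_k$}; \node at (4.6,2.4) {$O_j$};
\end{tikzpicture}
\caption{A signed grid, and the oriented divide of a grid with one rung}
\label{fig;grid}
\end{figure}

\begin{lemma}\label{lem;grid}
The doubling $d(P;\epsilon)$ is safely homotopic to $Q(\Gamma)$ for some signed
grid $\Gamma$. If $\Gamma$ has $n$ rows and $r$ rungs, then $n-r=\chi(G)$, and
the rungs cross the rows $\delta(P)$ times in all.
\end{lemma}

\begin{proof}
A twist can slide along its band, and two consecutive twists can be created or
cancelled. Since the bands are thin, the two curves along a band stay nearly
parallel to the edge during these moves. They are therefore nearly opposite to
each other, and transversal to the curves along any crossing band. So the moves
are safe, and only the parity of the number of twists on each band matters.

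By an isotopy of $D$, flatten each vertex disk to a thin neighborhood of a
horizontal segment, with all its bands leaving vertically from the top. Make the
two branches at each double point horizontal and vertical, and approximate the
rest of each edge by a path of horizontal and vertical segments, without
creating new intersections. Inserting a short horizontal step into a vertical
segment raises the number of vertical segments by one. Hence we can give that
number, on each edge, the parity of the number of twists. By the first
paragraph, we may then assume that each vertical segment carries exactly one
twist and that there are no other twists.

Take the vertical segments as rungs and all the horizontal segments, slightly
prolonged, as rows. A small perturbation makes their coordinates distinct as
required. The doubling runs around each row either counterclockwise or
clockwise, which defines the sign of the row. A twist reverses this sense, so
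each rung joins rows of opposite signs.

Finally, one of the two curves along a rung goes up and the other goes down.
Tilt them into the rising and falling arcs, keeping their heights strictly
monotone. This is safe, because every other curve they meet is horizontal. The
result is $Q(\Gamma)$. The rows and rungs are the vertices and edges of a
subdivision of $G$, and the double points have been preserved, which gives the
two counts.
\end{proof}

\section{Quasipositivity}\label{sect;qpos}

In this section, we prove Kawamura's theorem.

\begin{theorem}\label{thm;main}
For every graph divide $P$ and every choice of signs $\epsilon$, the link
$L(P;\epsilon)$ is the closure of a quasipositive braid.
\end{theorem}

We first write down the braid. Let $e$ be a rung of a signed grid $\Gamma$,
joining $H_i$ to $H_j$. For $i<k<j$ put
\[
m_k=\begin{cases}
0 & \text{if $e$ crosses $H_k$},\\
\epsilon_k & \text{if $e$ passes to the right of $H_k$},\\
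-\epsilon_k & \text{if $e$ passes to the left of $H_k$},
\end{cases}
\qquad
(a_k,b_k)=\begin{cases}
(1,1) & \text{if } m_k=0,\\
(-1,1) & \text{if } m_k=1,\\
(1,-1) & \text{if } m_k=-1,
\end{cases}
\]
and
\begin{equation}\label{eq;word}
w_e=\bigl(\sigma_i^{a_{i+1}}\cdots\sigma_{j-2}^{a_{j-1}}\bigr)\,\sigma_{j-1}\,
\bigl(\sigma_{j-2}^{b_{j-1}}\cdots\sigma_i^{b_{i+1}}\bigr).
\end{equation}
Let $\beta(\Gamma)$ be the braid on $n$ strings obtained by multiplying the
$w_e$ in the following order: first the rungs whose lower row is negative, from
left to right, and then the other rungs, from right to left.

\begin{proposition}\label{prop;braid}
The link $L_{ori}(Q(\Gamma))$ is the closure of $\beta(\Gamma)$.
\end{proposition}

\begin{proof}
Choose $M$ greater than the absolute slopes of all rising and falling arcs, and
let $L\subset\partial(R\times R')$ be the link \eqref{eq;box}. The part of $L$
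where $|u_2|=M$ consists of $2n$ arcs, one over the steep part of each
semicircle. We call them \emph{caps}. On the right cap of $O_k$ we have
$u_2=\epsilon_kM$, and $u_1$ decreases strictly from $1$ to $-1$. On the left cap
we have $u_2=-\epsilon_kM$, and $u_1$ increases strictly from $-1$ to $1$. Off
the caps $u_1=\pm1$, and if we parametrize so that $|\dot x_1|=1$, then
\begin{equation}\label{eq;vel}
\dot x_1=u_1,\qquad \dot x_2=u_2,\qquad |u_2|<M .
\end{equation}

\emph{Step 1: braiding the link.}
Slide each right cap in the $x_1$-direction until $x_1=1$, and each left cap
until $x_1=-1$, keeping the other three coordinates fixed. Each cap sweeps out a
disk, which is embedded because $u_1$ is injective on the cap. The disk lies in
one of the $2n$ pairwise disjoint sets $\{x_2\in I_k,\ u_2=\pm M\}$ in
$\partial(R\times R')$, and this set meets $L$ only in that cap. So we may
replace every cap by the other three sides of its disk without changing the link
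type. The new link runs to the right along $u_1=1$, down along $x_1=1$, to the
left along $u_1=-1$, and up along $x_1=-1$. It is therefore a closed braid
running clockwise around $\partial R$.

\emph{Step 2: locating the crossings.}
Without the rungs, each $O_k$ would give one string, with $x_2\in I_k$, and the
diagram would have no crossings. A rung $e$ at $x_1=c$ from $H_i$ to $H_j$
changes this only over the interval $\{|x_1-c|\le\eta,\ u_1=-\epsilon_i\}$ of
$\partial R$, where the strings $i$ and $j$ are replaced by the lifts of the
rising and falling arcs. Going clockwise from the side $x_1=-1$, we meet these
intervals in the order used to define $\beta(\Gamma)$.

Over the interval of $e$, the rising string passes the strings $i+1,\dots,j-1$.
It then crosses the falling string, which in turn passes the strings
$j-1,\dots,i+1$. This gives the letters of \eqref{eq;word}, and it remains to
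find their exponents.

\emph{Step 3: the signs.}
Over this interval the string $k$, for $i<k<j$, has $\dot x_2=0$ and
$u_2=m_kM$. Indeed, it comes from a horizontal side of $O_k$ if $e$ crosses
$H_k$, and otherwise from the track of the right or the left cap. The two moving
strings satisfy \eqref{eq;vel}. So where a moving string with velocity
$v=\dot x_2$ crosses the string $k$, we have
\[
\Delta\dot x_2\cdot\Delta u_2=v\,(v-m_kM),\qquad 0<|v|<M .
\]
This is negative exactly when $m_k$ is the sign of $v$. By Lemma \ref{lem;sign},
the exponent is $a_k$ for the rising string and $b_k$ for the falling string.
Where the two moving strings cross each other,
$\Delta\dot x_2\cdot\Delta u_2=(\Delta\dot x_2)^2>0$. Thus the interval
contributes $w_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
By Lemma \ref{lem;grid} and Proposition \ref{prop;braid}, it suffices to show
that each $w_e$ is quasipositive. It is built from $\sigma_{j-1}$ by the
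successive operations
\begin{equation}\label{eq;tele}
w\ \longmapsto\ \sigma_{k-1}^{a_k}\,w\,\sigma_{k-1}^{b_k}
=\bigl(\sigma_{k-1}^{a_k}\,w\,\sigma_{k-1}^{-a_k}\bigr)\,\sigma_{k-1}^{a_k+b_k},
\qquad k=j-1,\dots,i+1 .
\end{equation}
Since $a_k+b_k$ is $0$ or $2$, each operation preserves quasipositivity.
\end{proof}

\begin{example}
The grid in Figure \ref{fig;grid} represents an immersed interval with one
double point, whose two endpoints lie inside the loop and have the sign $-$. Its
braid is
\[
(\sigma_2\sigma_3^{-1}\sigma_4\sigma_3\sigma_2^{-1})\,
(\sigma_1\sigma_2\sigma_1)\,
(\sigma_1\sigma_2^{-1}\sigma_3\sigma_4\sigma_3^{-1}\sigma_2\sigma_1^{-1})\,
(\sigma_3).
\]
Braid relations and two destabilizations reduce it to the 3-braid
$\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{2}\sigma_1$, whose closure is the
positive knot $5_2$. This agrees with the list of knots of free divides with one
double point in \cite{gifree}.
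\end{example}

\section{The slice Euler characteristic}\label{sect;slice}

In this section, we recover \cite[Proposition 6.2]{ka2} from the braid word.

The \emph{slice Euler characteristic} $\chi_s(L)$ is the largest Euler
characteristic of a smooth compact oriented surface in $B^4$ that has boundary
$L$ and no closed components. Rudolph computed it for quasipositive links.

\begin{theorem}[\cite{ru93}]\label{thm;ru}
If a braid on $n$ strings is a product of $\ell$ conjugates of standard
generators, then its closure has $\chi_s=n-\ell$.
\end{theorem}

\begin{corollary}
For every choice of signs, $\chi_s(L(P;\epsilon))=\chi(G)-2\delta(P)$.
\end{corollary}

\begin{proof}
Take $\Gamma$ as in Lemma \ref{lem;grid}. By \eqref{eq;tele}, the word $w_e$ is
a product of conjugates of generators, one for the rung $e$ and two for each row
that it crosses. Hence $\ell=r+2\delta(P)$, and Theorem \ref{thm;ru} gives
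$\chi_s=n-r-2\delta(P)=\chi(G)-2\delta(P)$.
\end{proof}

\end{document}
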